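\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Beilinson-Hodge cycles by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $U$ be a smooth complex variety. The Beilinson-Hodge conjecture
predicts that, for every $q$, the regulator
$$reg:CH^q(U,q)\otimes\Q\to BH^q(U):=\Hom_{MHS}(\Q(-q),H^q(U,\Q))$$
is onto. It is the diagonal case of a conjecture of Beilinson
\cite{beilinson}, whose general form has counterexamples
\cite[9.11]{jannsen}, \cite{jl}. Evidence for the diagonal case has been
given by Asakura and Saito \cite{as} and by Chatzistamatiou \cite{ch}.
Arapura and Kumar \cite{ak} proved it for semiabelian varieties and for
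products of smooth curves. Their main theorem says that if $H$ is the first
cohomology of a semiabelian variety or a smooth affine curve, then
$\Hom_{MHS}(\Q(-q),H^{\otimes q})$ is spanned by products of elements of
$\Hom_{MHS}(\Q(-1),H)$. They obtain this by following the action of the
unipotent radical of the Mumford-Tate group on the components of a tensor.
Their sequel \cite{ak2} extends that method to lower weights and to Galois
representations. I know of no earlier proof by a different method.

This note proves the theorem with no group at all. Since $F^2H_\C=0$, the
subspace $F^q(H_\C^{\otimes q})$ is just $(F^1H_\C)^{\otimes q}$, and taking
the rational vectors in a complex subspace commutes with tensor products.
These two remarks are the whole proof. They apply equally to cohomology of
any degree, so they also show that the conjecture is stable under products
of varieties.

\section{Reduction lemma}

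Varieties will be smooth, connected and quasiprojective over $\C$, and
cohomology has rational coefficients unless others are shown. We identify a
morphism $\Q(-q)\to A$ of mixed Hodge structures with the image of the
standard generator. A morphism is by definition a rational linear map
preserving $W$ and $F$, so
\begin{equation}\label{eq:hom}
\Hom_{MHS}(\Q(-q),A)=W_{2q}A\cap F^qA_\C .
\end{equation}

Choose a smooth projective $X\supseteq U$ such that $D=X-U$ is a normal
crossing divisor. By Deligne \cite[3.2.13--3.2.15]{d2}, global logarithmic
forms on $X$ are closed, and
\begin{equation}\label{eq:deligne}
\begin{gathered}
W_{2q}H^q(U)=H^q(U),\qquad F^{q+1}H^q(U,\C)=0,\\
F^qH^q(U,\C)=H^0(X,\Omega^q_X(\log D)).
\end{gathered}
\end{equation}
The K\"unneth isomorphism and the cup product are morphisms of mixed Hodge
structures \cite[8.2.10, 8.2.11]{d3}, and a bijective morphism of mixed
Hodge structures is an isomorphism \cite[2.3.5]{d2}.

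Of the regulator on higher Chow groups \cite{bloch} we need only the
standard formal properties, for which see \cite[\S 1]{ak2}. It is compatible
with pullbacks and products, and it sends a unit
$f\in\OO(U)^*=CH^1(U,1)$ to the class of $\frac{1}{2\pi i}\,df/f$, up to a
sign which will not matter.

The conjecture is trivial for $q=0$. For $q=1$ it is a classical result
\cite[5.13]{jannsen}, \cite[Theorem 1.1]{ak}, whose usual proof we recall.

\begin{thm}[Abel]\label{thm:abel}
The map $reg:\OO(U)^*\otimes\Q\to BH^1(U)$ is onto.
\end{thm}

\begin{proof}
Let $\alpha\in BH^1(U)$. After scaling, we may assume that $\alpha$ is
integral. By \eqref{eq:hom} and \eqref{eq:deligne}, $2\pi i\alpha$ is the
class of a closed logarithmic form $\omega$. Its periods lie in $2\pi i\Z$,
so $f(x)=\exp\int_{x_0}^x\omega$ is a well defined, nowhere vanishing
holomorphic function on $U$ with $df/f=\omega$. On a polydisc where
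$D=\{z_1\cdots z_r=0\}$, the residue of $\omega$ along $z_j=0$ is a period
divided by $2\pi i$, hence an integer $m_j$. Then $\omega-\sum m_j\,dz_j/z_j$
is holomorphic and closed, say equal to $dh$, and $f$ is a constant multiple
of $e^h\prod z_j^{m_j}$. Thus $f$ is meromorphic on $X$. It is therefore
rational, and lies in $\OO(U)^*$.
\end{proof}

The next step is the reduction used in \cite{ak}.

\begin{lemma}\label{lemma:reduction}
If $BH^q(U)$ is spanned by $q$-fold cup products of elements of $BH^1(U)$,
then $reg:CH^q(U,q)\otimes\Q\to BH^q(U)$ is onto.
\end{lemma}

\begin{proof}
The image of $reg$, summed over all degrees, is a $\Q$-algebra, and it
contains $BH^1(U)$ by Theorem~\ref{thm:abel}.
\end{proof}

\section{Rational tensors}

The following lemma takes the place of the Mumford-Tate group. It is
elementary linear algebra, proved by the familiar device of writing a tensor
with as few terms as possible (compare \cite[II, \S\S 7--8]{bourbaki}).

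\begin{lemma}\label{lemma:tensor}
Let $V_1,\ldots,V_n$ be $\Q$-vector spaces, and let
$P_i\subseteq V_i\otimes\C$ be arbitrary complex subspaces. Then, inside
$(V_1\otimes\cdots\otimes V_n)\otimes\C$,
$$(V_1\otimes\cdots\otimes V_n)\cap(P_1\otimes_\C\cdots\otimes_\C P_n)
=(V_1\cap P_1)\otimes\cdots\otimes(V_n\cap P_n).$$
\end{lemma}

\begin{proof}
By induction we may take $n=2$. The right side is clearly contained in the
left. Given $\tau$ in the left side, write
$$\tau=x_1\otimes y_1+\cdots+x_r\otimes y_r,\qquad x_k\in V_1,\ y_k\in V_2,$$
with $r$ minimal. The $y_k$ are linearly independent, since a relation among
them would shorten the sum. So for each $k$ there is a linear form
$\lambda:V_2\to\Q$ with $\lambda(y_l)=\delta_{kl}$. Extend it $\C$-linearly.
The contraction $1\otimes\lambda$ maps $P_1\otimes_\C P_2$ into $P_1$, so
$x_k=(1\otimes\lambda)(\tau)\in P_1$. By symmetry, $y_k\in P_2$.
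\end{proof}

\section{Main theorem}

The last sentence of the following statement contains the main theorem of
\cite[\S 3]{ak}.

\begin{thm}\label{thm:main}
Let $A_1,\ldots,A_n$ be rational mixed Hodge structures, and let
$a_1,\ldots,a_n$ be integers such that $W_{2a_i}A_i=A_i$ and
$F^{a_i+1}A_{i,\C}=0$. Put $A=A_1\otimes\cdots\otimes A_n$ and
$a=a_1+\cdots+a_n$. Then the product map
$$\bigotimes_{i=1}^n\Hom_{MHS}(\Q(-a_i),A_i)\to\Hom_{MHS}(\Q(-a),A)$$
is bijective. In particular, if $H=H^1(U)$ for any smooth variety $U$, then
for all $q$
$$\Hom_{MHS}(\Q(-q),H^{\otimes q})=BH^1(U)^{\otimes q}.$$
\end{thm}

\begin{proof}
By the definition of the tensor product, $W_{2a}A=A$ and
$$F^aA_\C=\sum_{p_1+\cdots+p_n=a}
F^{p_1}A_{1,\C}\otimes\cdots\otimes F^{p_n}A_{n,\C}.$$
A term vanishes if some $p_i>a_i$, which leaves only the term with $p_i=a_i$
for all $i$. Lemma~\ref{lemma:tensor} now gives
$$A\cap F^aA_\C=\bigotimes_{i=1}^n\,(A_i\cap F^{a_i}A_{i,\C}),$$
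and by \eqref{eq:hom} this is the assertion. For the last sentence, take
$A_i=H$ and $a_i=1$, as \eqref{eq:deligne} permits.
\end{proof}

\begin{cor}\label{cor:kunneth}
If $U=U_1\times\cdots\times U_n$ is a product of smooth varieties, then
$$BH^q(U)=\bigoplus_{a_1+\cdots+a_n=q}
BH^{a_1}(U_1)\otimes\cdots\otimes BH^{a_n}(U_n).$$
If the Beilinson-Hodge conjecture holds for each $U_i$, then it holds
for $U$.
\end{cor}

\begin{proof}
By \eqref{eq:deligne}, the theorem applies to each K\"unneth summand
$\bigotimes H^{a_i}(U_i)$ of $H^q(U)$. This gives the formula. The second
claim follows because $reg$ respects pullbacks and products.
\end{proof}

The remaining corollaries are the three results deduced in \cite{ak}.

\begin{cor}\label{cor:curves}
Every product of smooth curves satisfies the Beilinson-Hodge conjecture.
\end{cor}

\begin{proof}
A curve $C$ carries no nonzero $q$-forms for $q\ge2$, so $BH^q(C)=0$ in
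these degrees by \eqref{eq:deligne}. Hence $C$ satisfies the conjecture by
Theorem~\ref{thm:abel}, and Corollary~\ref{cor:kunneth} applies.
\end{proof}

\begin{cor}
Every semiabelian variety satisfies the Beilinson-Hodge conjecture.
\end{cor}

\begin{proof}
Let $U$ be semiabelian and $H=H^1(U)$. As a connected commutative Lie group,
$U$ has the homotopy type of a compact torus. So the cup product
$H^{\otimes q}\to H^q(U)$ is bijective on the subspace of alternating
tensors. This subspace is a mixed Hodge substructure, being the image of the
antisymmetrizer. The cup product therefore has a section in the category of
mixed Hodge structures, and every element of $BH^q(U)$ lifts to
$\Hom_{MHS}(\Q(-q),H^{\otimes q})$. By Theorem~\ref{thm:main} the lift lies
in $BH^1(U)^{\otimes q}$, so Lemma~\ref{lemma:reduction} applies.
\end{proof}

\begin{cor}\label{cor:torsion}
Let $U_1,\ldots,U_n$ be smooth curves, and let $X_i$ be the smooth
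completion of $U_i$. Then $BH^n(U_1\times\cdots\times U_n)\ne0$ exactly when
each $X_i-U_i$ supports a nonzero divisor of degree zero whose class in the
Jacobian of $X_i$ is torsion.
\end{cor}

\begin{proof}
Since $BH^q(U_i)=0$ for $q\geq 2$, Corollary~\ref{cor:kunneth} identifies
the space in question with $\bigotimes BH^1(U_i)$. For a unit $f$ on $U_i$,
the residues of $df/f$ are the coefficients of the divisor of $f$ on $X_i$,
and $f$ is constant if they all vanish. So by Theorem~\ref{thm:abel},
$BH^1(U_i)\neq0$ if and only if $X_i-U_i$ supports a nonzero principal
divisor. Finally, a divisor of degree zero has torsion class if and only if
some positive multiple of it is principal.
\end{proof}

\section*{Acknowledgments}

The reduction to degree one and the passage from tensor powers to exterior
powers are taken from Arapura and Kumar \cite{ak}, who credit
Corollary~\ref{cor:torsion} to their referee. Theorem~\ref{thm:abel} and
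Lemma~\ref{lemma:tensor} are standard. The contribution of this note is the
proof of Theorem~\ref{thm:main} from that lemma, together with the greater
generality which results.

\end{document}
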